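\documentclass[11pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newcommand{\proof}{\noindent{\bf Proof.\ }}
\newcommand{\qed}{\hfill $\square$ \bigskip}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{definition}[theorem]{\bf Definition}

\begin{document}

\title{The multiple domination numbers of triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent We study graphs in which every edge lies in at least two triangles, and prove a splitting
theorem for them. It implies that every triangulation of a closed surface on $n\geq 4$ vertices has a
double dominating set of size at most $n/2$ and a triple dominating set of size at most $3n/4$.
Hence, for every $k\geq 2$, some multiset of at most $kn/4$ vertices dominates every vertex $k$ times.
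These bounds are best possible on every surface. The case $k=1$, for large plane triangulations, is the
conjecture of Matheson and Tarjan, which we do not settle.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be a graph and $k$ a positive integer. A set $D\subseteq V$ is a $k$-tuple dominating set
if the closed neighborhood of every vertex contains at least $k$ vertices of $D$ \cite{harary}. The
minimum size of such a set is denoted by $\gamma_{\times k}(G)$. For $k=1$ this is the domination number
$\gamma(G)$, and for $k=2$ and $k=3$ one speaks of double and triple dominating sets. If $D$ is allowed to
be a multiset, the minimum is denoted by $\gamma_{\{k\}}(G)$. A triangulation is a simple graph on at least
four vertices, embedded in a closed surface so that every face is a disc bounded by a triangle. It is a
plane triangulation if the surface is the sphere.

The study of domination in triangulations began with the following result, which was proved for all
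triangulated discs.

\begin{theorem}\cite{mathesontarjan}\label{mt}
The vertex set of a plane triangulation can be partitioned into three dominating sets.
\end{theorem}

Thus $\gamma(G)\leq n/3$, where $n$ is the order of $G$. Matheson and Tarjan conjectured that
$\gamma(G)\leq n/4$ once $n$ is large. This holds when the maximum degree is at most 6 \cite{king}.
The first general improvement of $n/3$ was the bound $17n/53$ of \v Spacapan \cite{spacapan}.
Christiansen, Rotenberg and Rutschmann \cite{crr} then obtained $2n/7$ for $n>10$. The bound $n/3$ was
carried over to other surfaces in \cite{plummer}, \cite{honjo} and \cite{furuya}.

The constant $1/4$ comes from triangulations whose vertex set is partitioned into closed neighborhoods of
vertices of degree 3. The same examples need $kn/4$ vertices if every vertex is to be dominated $k$ times,
so the conjecture has an analogue for every $k$. For plane triangulations, Theorem \ref{mt} gives
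$\gamma_{\times 2}(G)\leq 2n/3$, and \cite{crr} gives $\gamma_{\{k\}}(G)\leq 2kn/7$ for $n>10$.
The bound $\gamma_{\times 3}(G)\leq 3n/4$ follows in the plane from the Four Color Theorem, by deleting
a largest color class. Double domination of maximal outerplanar graphs is treated in \cite{zhuang} and
\cite{araki}. The closest earlier result is the theorem of Francis, Illickan, Jose and Rajendraprasad
\cite{francis} that every plane triangulation has two disjoint total dominating sets, which had been
conjectured by Goddard and Henning \cite{goddard}. That theorem does not extend to all surfaces.

We prove the analogue of the conjecture for every $k\geq 2$. It holds on all surfaces, with no error term
and no small exceptions.

\begin{theorem}\label{main}
Let $G$ be a triangulation of any closed surface, and let $n$ be its order. Then
$$\gamma_{\times 2}(G)\leq \frac n2,\qquad \gamma_{\times 3}(G)\leq \frac{3n}{4},\qquad
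\gamma_{\{k\}}(G)\leq \frac{kn}{4}\quad\mbox{for every } k\geq 2.$$
On every surface, infinitely many triangulations attain all of these bounds.
\end{theorem}

This falls short of the conjecture itself. We have not been able to treat $k=1$, and we obtain no new
bound on $\gamma(G)$. Conversely, the conjecture does not imply the first two bounds, because a $k$-tuple
dominating set may not repeat a vertex.

In the next section we define splittings, state that they exist, and deduce Theorem \ref{main}.
The last two sections construct them. Three of our ingredients are classical. We set aside an independent
set with few neighbors, as in the theory of critical independent sets and crowns \cite{zhang,chor}.
We 2-color neighborhoods with a theorem of Lov\'asz \cite{lovasz}. Finally, we iterate Ore's argument
\cite{ore} that the complement of a minimal dominating set is dominating.

\section{The multiple domination numbers of triangulations}

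All graphs are finite and simple. The open and closed neighborhoods of a vertex $v$ are $N(v)$ and $N[v]$.
For $J\subseteq V$, let $N(J)$ be the union of the sets $N(v)$ with $v\in J$. Note that $N(J)$ may meet $J$,
and that it does not if $J$ is independent. A set is {\em total dominating} if it meets $N(v)$ for every
vertex $v$. Given a coloring with two colors, a set is {\em bichromatic} if it contains both colors.

Besides Hall's theorem, the proof of Theorem \ref{main} uses two known results on families of sets.
In both, a family may have repeated members.

\begin{lemma}\cite{lovasz}\label{lovasz}
Let $\mathcal F$ be a finite family of subsets of a finite set $S$. Suppose that, for every $t\geq 1$,
the union of any $t$ members of $\mathcal F$ has at least $t+1$ elements. Then $S$ has a coloring with two
colors in which every member of $\mathcal F$ is bichromatic.
\end{lemma}

\begin{lemma}\cite{chvatal,tuza}\label{cm}
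Let $\mathcal F$ be a family of $m$ subsets of a finite set $S$, each of size at least 3. Then some subset
of $S$ of size at most $(|S|+m)/4$ meets every member of $\mathcal F$.
\end{lemma}

We need only one property of triangulations.

\begin{definition}
A graph is 2-triangular if it is connected, it has an edge, and the ends of every edge have at least two
common neighbors.
\end{definition}

Every triangulation is 2-triangular, and every 2-triangular graph has minimum degree at least 3.
Whenever an independent set $I$ of a graph $G$ is given (possibly empty), we write
$$A=N(I)\qquad\mbox{and}\qquad R=V\setminus (I\cup A).$$
No vertex of $R$ has a neighbor in $I$.

\begin{lemma}\label{crown}
Let $I$ be an independent set of a 2-triangular graph. Then $|N[v]\cap A|\geq 3$ for every $v\in I\cup A$.
\end{lemma}

\proof
A vertex of $I$ has at least three neighbors, all in $A$. If $v\in A$, let $u$ be a neighbor of $v$ in $I$.
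Two common neighbors of $u$ and $v$ lie in $A$, and so does $v$. \qed

\begin{definition}
An independent set $I$ is saturated if $|N(J)\setminus A|>|J|$ for every nonempty independent set
$J\subseteq R$.
\end{definition}

\begin{lemma}\label{saturated}
For every graph and every $c\geq 1$ there is an independent set $I$ such that
\begin{itemize}
\item[(i)] $|A|\leq c|I|$, and
\item[(ii)] $|N(J)\setminus A|>c|J|$ for every nonempty independent set $J\subseteq R$.
\end{itemize}
In particular, $I$ is saturated.
\end{lemma}

\proof
Choose an independent set $I$ that maximizes $c|I|-|N(I)|$ and, subject to this, is as large as possible.
Comparison with the empty set gives (i). If $J\subseteq R$ is nonempty and independent, then $I\cup J$ is a
larger independent set. Passing from $I$ to $I\cup J$ changes the maximized quantity by
$c|J|-|N(J)\setminus A|$, so this number is negative. \qed

\begin{definition}
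Let $I$ be an independent set. A splitting for $I$ is a partition of $R$ into two sets $X$ and $Y$,
possibly empty, such that $A\cup X$ and $A\cup Y$ are double dominating sets of $G$.
\end{definition}

The following theorem is the basis of all our bounds. It is proved in Section \ref{existence}.

\begin{theorem}\label{splitting}
In a 2-triangular graph, every saturated independent set has a splitting.
\end{theorem}

The set $I$ cannot always be taken empty. Consider the triangulation of the projective plane by $K_6$.
Of any two complementary triples of vertices, one bounds a face, so every coloring with two colors has a
monochromatic face. Add a vertex of degree 3 inside every face. In every 2-coloring of the resulting
triangulation some open neighborhood is monochromatic. Since a double dominating set is total dominating,
there is no splitting for the empty set.

\begin{corollary}\label{double}
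Every 2-triangular graph on $n$ vertices has a double dominating set of size at most $n/2$.
\end{corollary}

\proof
Let $I$ be given by Lemma \ref{saturated} with $c=1$, and let $X,Y$ be a splitting for $I$. Then
$$|A\cup X|+|A\cup Y|=2|A|+|R|\leq |A|+|I|+|R|=n,$$
and we take the smaller of the two sets. \qed

\begin{corollary}\label{triple}
Every 2-triangular graph on $n$ vertices has a triple dominating set of size at most $3n/4$.
\end{corollary}

\proof
Let $I$ be given by Lemma \ref{saturated} with $c=3$, and let $X,Y$ be a splitting for $I$.
By Lemma \ref{saturated}(ii), applied to single vertices, every $v\in R$ satisfies $|N[v]\cap R|\geq 5$.
Define
$$T_X=\{v\in R: |N[v]\cap(A\cup X)|=2\},\qquad T_Y=\{v\in R: |N[v]\cap(A\cup Y)|=2\}.$$
If $v\in T_X$, then $|N[v]\cap Y|\geq 3$. This has two consequences. First, $T_X$ and $T_Y$ are disjoint.
Second, by Lemma \ref{cm} there is a set $Y'\subseteq Y$ of size at most $(|Y|+|T_X|)/4$ that meets $N[v]$
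for every $v\in T_X$.

The set $D_1=A\cup X\cup Y'$ is triple dominating. Indeed, the vertices of $I\cup A$ are covered by
Lemma \ref{crown}, those of $R\setminus T_X$ are dominated at least three times by $A\cup X$, and those of
$T_X$ are dominated twice by $A\cup X$ and at least once by $Y'$. Symmetrically, there is a triple
dominating set $D_2=A\cup Y\cup X'$ with $|X'|\leq(|X|+|T_Y|)/4$. Since $|A|\leq 3|I|$, we obtain
$$|D_1|+|D_2|\leq 2|A|+|R|+\frac{|R|+|T_X|+|T_Y|}{4}\leq \frac32\,(|A|+|I|)+\frac32\,|R|=\frac{3n}{2}.$$
So one of $D_1$ and $D_2$ has size at most $3n/4$. \qed

\noindent{\bf Proof of Theorem \ref{main}.\ }
The first two bounds are Corollaries \ref{double} and \ref{triple}. Every $k\geq 2$ can be written as
$2a+3b$ with nonnegative integers $a$ and $b$. The multiset formed by $a$ copies of a minimum double
dominating set and $b$ copies of a minimum triple dominating set dominates every vertex $k$ times. Its size
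is at most $an/2+3bn/4=kn/4$.

For sharpness we adapt the example of \cite{mathesontarjan}. Start with any triangulation of the given
surface, say on $m$ vertices, and treat these vertices one at a time. To treat $v$, choose a face $vst$ of
the current triangulation. Insert into it two vertices $p,q$ and the edges $vp,vq,pq,sp,tp,tq$. Then insert
a vertex $x_v$ of degree 3 into the face $vpq$. An untreated original vertex is adjacent to none of the
vertices $x_v$, so later steps do not change their neighborhoods. The final triangulation has $n=4m$
vertices, and the $m$ sets $N[x_v]$ are pairwise disjoint. A multiset that dominates every vertex $k$ times
has at least $k$ members in each of them, and hence at least $kn/4$ members. \qed

Corollaries \ref{double} and \ref{triple} have no counterpart for $k=1$, even for large connected graphs.
Take the octahedron with a vertex of degree 3 added in a face, and mark an edge of that face. The four
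vertices outside that face have no common dominator. Gluing a copy of this graph, along its marked edge, to
each edge of a perfect matching of a triangulation gives a 2-triangular graph with domination number at
least $2n/7$. This seven-vertex graph appears in the lower bounds of \cite{crr}. A proof of the conjecture
must therefore use more about triangulations than we do.

\section{Operations on weak splittings}\label{operations}

Throughout this section $G$ is a 2-triangular graph and $I$ is an independent set of $G$, not necessarily
saturated. We show that a splitting can be obtained from a weaker kind of partition.

\begin{definition}
A weak splitting for $I$ is a partition of $R$ into two sets $X$ and $Y$, possibly empty, such that every
vertex of $R$ has a neighbor in $A\cup X$ and a neighbor in $A\cup Y$.
\end{definition}

\begin{lemma}\label{first}
If $I$ has a weak splitting, then it has a weak splitting $X,Y$ in which $A\cup X$ is a double dominating
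set.
\end{lemma}

\proof
Let $X_0,Y_0$ be a weak splitting. Let $Y\subseteq Y_0$ be minimal such that every vertex of $R$ has a
neighbor in $A\cup Y$, and put $X=R\setminus Y$. Since $X\supseteq X_0$, the pair $X,Y$ is a weak splitting.

The vertices of $I\cup A$ are dominated twice by Lemma \ref{crown}. A vertex of $X$ is dominated by itself
and by a neighbor in $A\cup X$. Let $y\in Y$. By minimality there is a vertex $v\in R$ whose only neighbor
in $A\cup Y$ is $y$. All other neighbors of $v$ lie in $X$. In particular, two common neighbors of $v$ and
$y$ lie in $X$, so $y$ is dominated twice. \qed

\begin{lemma}\label{second}
If $I$ has a weak splitting, then it has a splitting.
\end{lemma}

\proof
Let $X_1,Y_1$ be the weak splitting from Lemma \ref{first}. Let $X\subseteq X_1$ be minimal such that
$A\cup X$ is a double dominating set, and put $Y=R\setminus X$. We show that $A\cup Y$ is double dominating.

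The vertices of $I\cup A$ are again covered by Lemma \ref{crown}. A vertex of $Y$ is dominated by itself
and by a neighbor in $A\cup Y_1\subseteq A\cup Y$. Let $x\in X$. By minimality there is a vertex
$v\in N[x]$ with
$$|N[v]\cap(A\cup X)|=2.$$
Lemma \ref{crown} shows that $v\in R$, so $N[v]\subseteq A\cup X\cup Y$. Consequently all but at most one
of the vertices in $N[v]\setminus\{x\}$ lie in $Y$.

The set $N[v]\setminus\{x\}$ contains three neighbors of $x$. If $v=x$, this holds because $x$ has degree
at least 3. If $v\neq x$, take $v$ and two common neighbors of $v$ and $x$. Two of these three neighbors lie
in $Y$, so $x$ is dominated twice. \qed

In the plane, Lemma \ref{second} strengthens the theorem of \cite{francis} and gives an analogue of
Theorem \ref{mt}.

\begin{corollary}\label{plane}
The vertex set of a plane triangulation can be partitioned into two double dominating sets.
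\end{corollary}

\proof
By \cite{francis}, a plane triangulation has two disjoint total dominating sets. Add all remaining vertices
to one of them. This is a weak splitting for $I=\emptyset$, and Lemma \ref{second} applies. \qed

The two parts cannot always be halved into dominating sets.

\begin{proposition}
There are arbitrarily large plane triangulations without four pairwise disjoint dominating sets.
\end{proposition}

\proof
Let $abc$ be a face of a large plane triangulation. Insert a vertex of degree 3 into each of the three
faces that share an edge with $abc$. Inside $abc$ insert a triangle $a'b'c'$, and join $a'$ to $b,c$,
join $b'$ to $a,c$, and join $c'$ to $a,b$.

Suppose that there are four disjoint dominating sets. Each of them contains exactly one vertex from the
closed neighborhood of any vertex of degree 3, and hence at most one of $a,b,c$. None of $a,b,c$ dominates
all of $a',b',c'$. So each of the four sets contains one of these three vertices, a contradiction. \qed

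\section{Existence of splittings}\label{existence}

We now prove Theorem \ref{splitting}. Let $G$ be a 2-triangular graph and $I$ a saturated independent set.
Let $Q$ be the set of vertices of $R$ that have no neighbor in $A$, so that $N(v)\subseteq R$ for $v\in Q$.
By Lemma \ref{second} it suffices to find a weak splitting. That is, we must color $R$ with two colors so
that $N(v)$ is bichromatic for every $v\in Q$.

\begin{lemma}\label{surplus}
Let $J\subseteq Q$ be nonempty, and let $J_0=J\setminus N(J)$. Then $J_0$ is independent, and
\begin{itemize}
\item[(i)] $|N(J)|-|J|\geq |N(J_0)|-|J_0|$,
\item[(ii)] if $J\neq V$, then $|N(J)|\geq |J|+1$.
\end{itemize}
\end{lemma}

\proof
The set $J_0$ consists of the vertices of $J$ with no neighbor in $J$. So it is independent, and
$N(J_0)\subseteq N(J)\setminus J$. Part (i) now follows from
$$|N(J)|-|J|=|N(J)\setminus J|-|J_0|.$$
If $J_0\neq\emptyset$, then (ii) follows from (i), because $I$ is saturated and $N(J_0)$ is disjoint from
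$A$. If $J_0=\emptyset$, then (ii) follows from the displayed identity, because $G$ is connected. \qed

So the family of all sets $N(v)$ with $v\in Q$ satisfies the hypothesis of Lemma \ref{lovasz}, except when
$Q=V$. In that case it has exactly one member too many, and we use the triangles to save one. There are
three cases.

\subsection{The set $I$ is not empty}

Here $Q\neq V$. By Lemma \ref{surplus}(ii) we may apply Lemma \ref{lovasz} to the sets $N(v)$ with $v\in Q$,
and this gives the required coloring.

In the other two cases $I$ is empty. Then $Q=R=V$, and every nonempty independent set $J$ satisfies
$|N(J)|\geq |J|+1$.

\subsection{The set $I$ is empty, and some independent set has only one more neighbor than it has vertices}

Choose a minimal nonempty independent set $J$ with $|N(J)|=|J|+1$, and put $B=N(J)$. By Lemmas
\ref{surplus}(ii) and \ref{lovasz}, there is a 2-coloring of $V$ in which $N(v)$ is bichromatic for every
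$v\notin B$. We shall recolor $J$. This affects only the neighborhoods of vertices in $B$.

Every $b\in B$ has a neighbor in $B$, by Lemma \ref{crown} applied to the independent set $J$. Fix one such
neighbor, and let $w(b)$ be the color that it does not have. It is enough to arrange that every $b\in B$ has
a neighbor in $J$ of color $w(b)$.

Choose $j\in J$. Since $j$ has at least three neighbors, two of them, say $b$ and $b'$, satisfy
$w(b)=w(b')$. Give this color to $j$. By the minimality of $J$, every nonempty set
$J'\subseteq J\setminus\{j\}$ has at least $|J'|+2$ neighbors, and therefore at least $|J'|$ neighbors in
$B\setminus\{b,b'\}$. By Hall's theorem, $J\setminus\{j\}$ can be matched into $B\setminus\{b,b'\}$. Both
sets have $|J|-1$ vertices, so the matching covers both. Give each vertex of $J\setminus\{j\}$ the color
$w(b'')$, where $b''$ is its partner. Now every open neighborhood is bichromatic.

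\subsection{The set $I$ is empty, and every nonempty independent set has at least two more neighbors than it has vertices}

Choose an edge $rs$ and two common neighbors $a,b$ of $r$ and $s$. Let $\mathcal F$ consist of the set
$\{a,b\}$ and the sets $N(v)$ with $v\in V\setminus\{r,s\}$. We verify the hypothesis of Lemma \ref{lovasz}.

Subfamilies that omit the member $\{a,b\}$ are covered by Lemma \ref{surplus}(ii). For the others we must
show that
$$|N(J)\cup\{a,b\}|\geq |J|+2\qquad\mbox{for every } J\subseteq V\setminus\{r,s\}.$$
If $J\setminus N(J)$ is nonempty, this follows from Lemma \ref{surplus}(i) and the assumption of this case.
Otherwise $J\subseteq N(J)$. If $J$ contains $a$ or $b$, then $N(J)$ contains $J$ together with $r$ and $s$.
If $J$ contains neither, then $N(J)\cup\{a,b\}$ contains $J$ together with $a$ and $b$. In both situations
the inequality holds.

Hence $V$ has a 2-coloring in which every member of $\mathcal F$ is bichromatic. Since $N(r)$ and $N(s)$
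both contain $\{a,b\}$, every open neighborhood is bichromatic. Theorem \ref{splitting} is proved.

\end{document}
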